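\documentclass{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Xm}{\check{X}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Characteristic classes along leaves]{Characteristic classes along the
leaves of regular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the relations that characteristic classes satisfy along the leaves of
foliations built from flat parabolic geometries. We use them to disprove the
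conjecture of Druel, Pereira, Pym and Touzet that every regular foliation of a
compact K\"ahler manifold is cohomologically K\"ahler. It fails whenever the
dimension and codimension are both at least two, and it can fail for the
canonical class of a foliation with ample canonical bundle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article measures the leaves of a foliation with an ample line bundle, and
finds that the answer can be zero. Let $\F$ be a regular holomorphic foliation,
of dimension $p$ and codimension $q$, on a compact K\"ahler manifold $X$.
Druel, Pereira, Pym and Touzet \cite{DPPT} \S3.1 call $\F$
\emph{cohomologically K\"ahler} if the $p$-th power of every K\"ahler class has
nonzero image under the restriction map
\[
H^p\left(X,\Omega^p_X\right)\to H^p\left(X,K_{\F}\right).
\]
They conjecture that every regular foliation is cohomologically K\"ahler, and
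draw consequences for splittings of the tangent bundle and for zeros of Poisson
structures. They prove the conjecture if $p\le 1$ or $q\le 1$. They also prove
it if $\F$ has an invariant transverse measure, a holomorphic complement, or
pseudoeffective conormal determinant, and if $X$ is projective with $q=2$ and
$c_1(\F)=0$. We show that their range of $p$ and $q$ cannot be enlarged.

\begin{theorem}\label{theorem:Counterexample}
For all integers $p,q\ge 2$, there is a smooth complex projective variety $X$,
with a regular foliation $\F$ of dimension $p$ and codimension $q$, and an
ample line bundle $L$, so that $c_1(L)^p$ restricts to zero in
$H^p\left(X,K_{\F}\right)$.
\end{theorem}

One might hope to save the conjecture by assuming that $K_{\F}$ is ample and
testing only its class. That also fails.

\begin{theorem}\label{theorem:Canonical}
There is a regular foliation $\F$ on a smooth complex projective variety $X$
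for which $K_{\F}$ is ample, while $c_1\left(K_{\F}\right)^p$ restricts to zero
in $H^p\left(X,K_{\F}\right)$.
\end{theorem}

The method comes from McKay \cite{McKay}. He observed that the curvature of a
holomorphic Cartan geometry has type $(2,0)$, so that on a compact K\"ahler
manifold the characteristic classes obey the relations of the model. For
locally symmetric spaces this is the proportionality principle of Hirzebruch
\cite{Hirzebruch}. We apply the idea to models which are fibered and need not
be homogeneous, and combine it with the vanishing theorem of Bott \cite{Bott}.
In the terminology of section~\ref{section:Models}, the outcome is as follows.

\begin{theorem}\label{theorem:Ring}
Take a foliated model, and a flat parabolic geometry on a compact K\"ahler
manifold $M$. The characteristic ring along the leaves of the associated
foliation is a quotient of the cohomology ring of the model leaf. The two rings
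are isomorphic if $c_1(M)^{\dim M}\ne 0$.
\end{theorem}

We work out this ring for some models built from Grassmannians, and compare it
with the ample cone. The last section discusses the weaker question of whether
\emph{some} K\"ahler class has nonzero top power along the leaves.

\section{Foliations}
\subsection{Definition}
Manifolds are connected, and cohomology has complex coefficients unless we say
otherwise.

\begin{definition}
A \emph{regular foliation} of a complex manifold $X$ is a holomorphic subbundle
$\F\subset TX$ closed under Lie bracket. Its \emph{normal bundle} is $N=TX/\F$,
and its \emph{canonical bundle} is $K_{\F}=\det\F^*$. We write $p$ for the rank
of $\F$ and $q$ for the rank of $N$.
\end{definition}

If $X$ is compact and K\"ahler, the Hodge decomposition identifies the ring
$H^*(X)$ with the Dolbeault cohomology ring. Restriction of holomorphic forms
to $\F$ therefore gives a morphism of graded rings
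\[
r\colon H^*(X)=\bigopl_{i,j}H^j\left(X,\Omega^i_X\right)
\to\bigoplus_{i,j}H^j\left(X,\Lambda^i\F^*\right).
\]
The conjecture says that $r(\gamma)^p\ne 0$ for every K\"ahler class $\gamma$.

\subsection{Examples}
\begin{example}[Compact leaves]
Integration of $(p,p)$-classes over a compact leaf factors through $r$, so
$r(\gamma)^p\ne 0$. In this sense $r(\gamma)^p$ stands in for the volume of a
leaf when no leaf is compact.
\end{example}

\begin{example}[Suspensions]\label{example:Suspension}
The horizontal foliation of a flat bundle of projective spaces over a compact
K\"ahler manifold need not have any invariant transverse measure. It has a
holomorphic complement, so it is nevertheless cohomologically K\"ahler
\cite{DPPT}.
\end{example}

\subsection{Atiyah classes}
Call a holomorphic vector bundle \emph{basic} if it has local trivializations
whose transition functions are locally constant along the leaves. The normal
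bundle is basic. We need the Dolbeault form of Bott's theorem; see also McKay
\cite{McKayIII}.

\begin{lemma}[Bott \cite{Bott}]\label{lemma:Bott}
Let $W$ be a basic vector bundle on a foliated compact K\"ahler manifold $X$.
Let $\mu\in H^{2j}(X)$ be a polynomial in the Chern classes of $W$, with $j>0$.
Then $r(\mu)=0$. If $j>q$ then $\mu=0$. If $j=q$ then $\int_X\mu z=0$ for every
$z\in H^{p,p}(X)$ with $r(z)=0$.
\end{lemma}
\begin{proof}
The class $\mu$ is an invariant polynomial of degree $j$ in the Atiyah class of
$W$ \cite{Atiyah}. The Atiyah class is represented by the logarithmic
derivatives $g^{-1}dg$ of the transition functions, which are sections of
$N^*\otimes\End W$. So $\mu$ comes from $H^j\left(X,\Lambda^jN^*\right)$. This
proves the first two claims. For the third, the wedge product
$\Lambda^qN^*\otimes\Omega^p_X\to K_X$ factors through
$\Lambda^qN^*\otimes K_{\F}$.
\end{proof}

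\section{Foliated models}\label{section:Models}
\subsection{Definition}
Let $G$ be a simply connected complex semisimple group, and let $P,Q\subset G$
be parabolic subgroups.

\begin{definition}
A \emph{foliated model} is a smooth projective $G$-variety $\Xm$ with two
equivariant morphisms
\[
G/P\leftarrow\Xm\rightarrow G/Q.
\]
Write $Y$ for the fiber over the base point of $G/P$. The fiber $Z$ over the
base point of $G/Q$ is the \emph{model leaf}.
\end{definition}

By equivariance, both morphisms are holomorphic fiber bundles, and
$\Xm=G\times_PY$. The fibers $Y$ and $Z$ are connected, because the bases are
simply connected.

A \emph{parabolic geometry} modelled on $G/P$ consists of a holomorphic
principal $P$-bundle $E\to M$ and a Cartan connection. The latter is a
$P$-equivariant holomorphic $\mathfrak{g}$-valued 1-form on $E$ which
trivializes $TE$ and restricts to the Maurer--Cartan form on each fiber. The
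\emph{associated manifold} is
\[
X=E\times_PY.
\]
Since $\Xm$ has a $G$-equivariant very ample line bundle, $Y$ embeds
$P$-equivariantly in a projective space. So $X$ embeds in the projectivization
of a holomorphic vector bundle on $M$. Hence $X$ is compact K\"ahler if $M$ is,
and projective if $M$ is. Each $G$-equivariant vector bundle $W$ on $\Xm$ has a
\emph{transfer} $E\times_P\left(W|_Y\right)$, a vector bundle on $X$.

Now suppose that the geometry is flat. It is then given by a developing map, a
local biholomorphism $\tilde M\to G/P$ from the universal cover, equivariant
for a morphism $\pi_1(M)\to G$. In these terms,
\[
X=\pi_1(M)\backslash\tilde X,\qquad \tilde X=\tilde M\times_{G/P}\Xm.
\]
The composition $\tilde X\to\Xm\to G/Q$ is an equivariant submersion. Its
fibers descend to a regular foliation $\F$ of $X$, the \emph{associated
foliation}, with $p=\dim Z$ and $q=\dim G/Q$.

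The bundle $\F$ is the transfer of the relative tangent bundle of $\Xm\to G/Q$,
and $N$ is the transfer of the pullback of $T(G/Q)$. The local submersions from
$X$ to $G/Q$ differ by locally constant elements of $G$. So the pullback of any
homogeneous vector bundle on $G/Q$ transfers to a basic bundle.

\subsection{Examples}
\begin{example}[One leaf]
If $\Xm=G/P$ and $Q=G$, then $X=M$ and $\F=TM$. The first assertion of
theorem~\ref{theorem:Ring} is then McKay's theorem, for flat parabolic
geometries.
\end{example}

\begin{example}[Geodesics]
Let $\Xm$ be the variety of pointed lines in $\PP^n$, mapping to $G/P=\PP^n$
and to the variety $G/Q$ of lines. Then $X$ is the projectivized tangent bundle
of $M$, foliated by geodesics. Koziarz and Maubon \cite{KoziarzMaubon} make use
of this foliation on ball quotients. Deroin and Guillot \cite{DeroinGuillot}
study relations on Chern classes of foliations whose leaves, like these, are
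curves with projective structures.
\end{example}

\begin{example}[Pairs of lines]\label{example:Pairs}
Let $\Xm$ consist of triples $(x,\ell,y)$, where $x$ and $y$ are lines in
$\PP^2$ and $\ell$ is a point on both. Map a triple to $x\in G/P$ and to
$y\in G/Q$. Then $\Xm$ is the blowup of $\PP^{2*}\times\PP^{2*}$ along the
diagonal, and $Z$ is a plane blown up at a point. This model gives our smallest
counterexample.
\end{example}

\section{Why the conjecture should fail}

Transfer preserves relations among Chern classes, but it does not preserve
positivity. Suppose that $M$ is a compact quotient of a bounded symmetric
domain in $G/P$. Curvature keeps its sign along $Y$ and changes sign along $M$,
as in Griffiths and Schmid \cite{GriffithsSchmid}. So an ample class on $X$ can
come from a class on $Z$ which is positive on some curves and negative on
others.

In example~\ref{example:Pairs}, let $h$ be the class of a line on $Z$ and $e$
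the class of the exceptional curve. We will see that the ample classes of $X$
supply $-h-te$ for every rational $t>0$. The square of this class is $1-t^2$,
which passes through zero.

\section{The characteristic ring}

Our first lemma carries McKay's ring morphism from $G/P$ over to $\Xm$. It does
not require flatness.

\begin{lemma}\label{lemma:Transfer}
For any parabolic geometry on a compact K\"ahler manifold $M$, there is a
morphism of graded rings $\chi\colon H^*(\Xm)\to H^*(X)$ which takes the Chern
classes of each equivariant vector bundle to those of its transfer.
\end{lemma}
\begin{proof}
A classifying map for $E$ induces a ring morphism
\[
H^*_G(\Xm)=H^*_P(Y)\to H^*\left(E\times_PY\right),
\]
taking equivariant Chern classes to Chern classes of transfers. Smooth
projective $G$-varieties are equivariantly formal (Kirwan \cite{Kirwan}
proposition 5.8). That is, $H^*(\Xm)$ is the quotient of $H^*_G(\Xm)$ by the
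ideal generated by $H^{>0}(BG)$. So we have only to see that $H^{>0}(BG)$ maps
to zero.

Its image consists of pullbacks to $X$ of characteristic classes of the
principal bundle $E\times_PG\to M$. The Cartan connection extends to a
holomorphic connection on this bundle, with curvature of type $(2,0)$. The
class of an invariant polynomial of degree $j>0$ therefore has type $(2j,0)$.
The Chern connection of a reduction to a maximal compact subgroup shows that
the same class has type $(j,j)$. Since $M$ is K\"ahler, the class vanishes.
\end{proof}

\begin{definition}
For a flat geometry, the \emph{characteristic ring along the leaves} is the
image of $r\circ\chi$.
\end{definition}

\begin{proof}[Proof of theorem~\ref{theorem:Ring}]
The morphism $\Xm\to G/Q$ is smooth and projective, so its Leray spectral
sequence degenerates (Deligne \cite{Deligne}). The base is simply connected.
Hence restriction $H^*(\Xm)\to H^*(Z)$ is onto, and by the Leray--Hirsch
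theorem its kernel is the ideal generated by $H^{>0}(G/Q)$.

The ring $H^*(G/Q)$ is generated by Chern classes of homogeneous vector bundles
(Borel \cite{Borel53}). These bundles transfer to basic bundles, so by
lemma~\ref{lemma:Bott} the morphism $r\circ\chi$ kills the ideal. Therefore it
descends to $H^*(Z)$. This is the first assertion.

Suppose that $c_1(M)^{\dim M}\ne 0$. Let $\omega$ be the class of an
equivariant ample line bundle on $\Xm$. The Euler characteristic of $G/Q$ is
positive, so the two classes
\[
c_q(G/Q)\,\omega^p,\qquad c_1(G/P)^{\dim M}\omega^{\dim Y}
\]
are positive multiples of the class of a point of $\Xm$. Apply $\chi$ to the
second, and integrate over the fibers of $X\to M$ and then over $M$. We obtain
\[
\int_Y\omega^{\dim Y}\int_Mc_1(M)^{\dim M}\ne 0.
\]
So $\chi$ does not kill the first class either:
\begin{equation}\label{equation:Nonzero}
\int_Xc_q(N)\,\chi(\omega)^p\ne 0.
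\end{equation}
By lemma~\ref{lemma:Bott}, $r\chi\left(\omega^p\right)\ne 0$. Thus the kernel
of our morphism on $H^*(Z)$ does not contain $H^{2p}(Z)$. By Poincar\'e
duality, every nonzero graded ideal contains $H^{2p}(Z)$, so the kernel is
zero.
\end{proof}

\section{Grassmannian geometries}
\subsection{The models}
Fix integers $a,b\ge 1$, let $n=a+b$, and fix an integer $m$ with
$2\le m\le n$. Let $V=\C^{n+1}$ and $G=\SL(V)$. Our model is the variety of
triples of linear subspaces of $V$
\[
\Xm=\left\{(x,\ell,y)\ \middle|\ \ell\subset x\cap y,\
\dim x=a+1,\ \dim\ell=1,\ \dim y=m\right\}.
\]
It is the fiber product of two Grassmann bundles over $\PP(V)$, so it is smooth
and projective. Map a triple to $x\in G/P=\Gr(a+1,V)$ and to
$y\in G/Q=\Gr(m,V)$. The model leaf $Z$ is the bundle over
$\PP(y)=\PP^{m-1}$ whose fiber at $\ell$ is $\Gr(a,V/\ell)$. Therefore
\[
p=ab+m-1,\qquad q=m(n+1-m).
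\]
Example~\ref{example:Pairs} is the case $(a,b,m)=(1,1,2)$.

Put a Hermitian form of signature $(a+1,b)$ on $V$. The positive definite
subspaces $x$ form a bounded symmetric domain $D\subset G/P$. By Borel
\cite{Borel63}, there is a torsion-free cocompact lattice
$\Gamma\subset\SU(a+1,b)$. The compact manifold $M=\Gamma\backslash D$ has a
flat parabolic geometry, whose developing map is the inclusion of $D$. The
associated manifold is
\[
X=\Gamma\backslash\left\{(x,\ell,y)\in\Xm\ \middle|\ x\in D\right\},
\]
and $\F$ is given by holding $y$ constant.

We use the letters $V,x,\ell,y$ also for the tautological vector bundles on
$\Xm$ and for their transfers. On $X$, the bundles $V$ and $x$ are pulled back
from $M$, and $V$ is flat with trivial determinant. On either $\Xm$ or $X$,
let
\[
u=c_1(x),\qquad \lambda=c_1\left(\ell^*\right),\qquad
\eta=c_1\left(y^*\right).
\]

\begin{lemma}\label{lemma:Canonical}
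$c_1\left(K_{\F}\right)=n\,u+(b-m)\lambda+\eta$.
\end{lemma}
\begin{proof}
Factor $\Xm\to G/Q$ through the variety of pairs $(\ell,y)$, to get an exact
sequence
\[
0\to\Hom(x/\ell,V/x)\to\F\to\Hom(\ell,y/\ell)\to 0.
\]
The outer terms have first Chern classes $-b(u+\lambda)-au$ and
$m\lambda-\eta$.
\end{proof}

\subsection{Ample classes}
\begin{lemma}\label{lemma:Nef}
On $M$, the line bundle $\det x$ is ample, and the vector bundles
$\Lambda^jV^*\otimes\det x$ are nef for $1\le j\le n$.
\end{lemma}
\begin{proof}
Write each point of $D$ as the graph of a linear map
$z\colon\C^{a+1}\to\C^b$. The Hermitian form gives the bundle $x$ the invariant
metric $I-z^*z$. At $z=0$, the curvature of this metric, evaluated on a tangent
vector $v\in\Hom\left(\C^{a+1},\C^b\right)$ and a vector $w\in\C^{a+1}$, is
$|vw|^2$. Its trace is $|v|^2$. By homogeneity, $x$ is Griffiths semipositive
and $\det x$ is positive. So $\det x$ is ample, $M$ is projective, and $x$ is
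nef.

The bundle $(V/x)^*$ is the annihilator of $x$ in $V^*$, which is the graph of
$-{}^tz$. The dual Hermitian form is negative definite on it. Changing the sign
of that form, the same calculation shows that $(V/x)^*$ is nef.

The bundle $\Lambda^jV^*\otimes\det x$ has a filtration with quotients
\[
\Lambda^ix^*\otimes\Lambda^{j-i}(V/x)^*\otimes\det x
\cong\Lambda^{a+1-i}x\otimes\Lambda^{j-i}(V/x)^*.
\]
Exterior powers, tensor products and extensions of nef bundles are nef
(Lazarsfeld \cite{Lazarsfeld} \S6.2).
\end{proof}

In particular $X$ is projective. Since $K_M=(\det x)^{n+1}$, we also have
$c_1(M)^{\dim M}\ne 0$.

\begin{lemma}\label{lemma:Ample}
Let $t_0,t_1,t_2$ be positive integers with $t_0>t_1+t_2$. Then the class
$t_0u+t_1\lambda+t_2\eta$ is ample on $X$.
\end{lemma}
\begin{proof}
The line bundles $\ell^*\otimes\det x$ and $\det y^*\otimes\det x$ are
quotients of $V^*\otimes\det x$ and $\Lambda^mV^*\otimes\det x$. By
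lemma~\ref{lemma:Nef}, the class
\[
\alpha=t_1(\lambda+u)+t_2(\eta+u)
\]
is nef. Each fiber of $X\to M$ embeds in $\PP(V)\times\Gr(m,V)$, so $\alpha$ is
ample on the fibers. As $u$ is ample on $M$, the class $\alpha+cu$ is ample for
large $c$. Taking convex combinations with the nef class $\alpha$, it is ample
for every $c>0$. Take $c=t_0-t_1-t_2$.
\end{proof}

\subsection{Volumes of the model leaf}
On $Z$ we have $\eta=0$. Let $\zeta=c_1\left((x/\ell)^*\right)=-u-\lambda$, and
define a polynomial
\[
J(s)=\sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}
\frac{a(a-1)\cdots(a-j+1)}{n(n-1)\cdots(n-j+1)}\,s^{m-1-j}.
\]

\begin{lemma}\label{lemma:Volume}
There is a constant $C>0$ so that $\int_Z(\zeta+s\lambda)^p=C\,J(s)$ for all
$s$.
\end{lemma}
\begin{proof}
For a partition $\nu$, write $S_{\nu}(W)$ for the Schur polynomial in the Chern
roots of a vector bundle $W$, and $f^{\nu}$ for the number of standard tableaux
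of shape $\nu$. Let $\rho$ be the rectangular partition with $a$ parts equal to
$b$, let $d=ab$, and let $\pi\colon Z\to\PP^{m-1}$ be the projection. We use two
classical formulas:
\[
\zeta^k=\sum_{|\nu|=k}f^{\nu}S_{\nu}\left((x/\ell)^*\right),\qquad
\pi_*S_{\nu}\left((x/\ell)^*\right)=S_{\nu-\rho}\left((V/\ell)^*\right).
\]
Here $\nu$ has at most $a$ parts, and the last expression is zero unless $\nu$
contains $\rho$. The first formula is Pieri's rule, iterated. The second is the
Gysin formula for Grassmann bundles (see Fulton and Pragacz
\cite{FultonPragacz} \S4.1).

The sum of the complete symmetric polynomials in the Chern roots of
$(V/\ell)^*$ is $1/c(V/\ell)=1-\lambda$. By the Jacobi--Trudi identity, the
only Schur polynomials of $(V/\ell)^*$ which can be nonzero are those of the
columns $\left(1^j\right)$, and these equal $(-\lambda)^j$. So
\[
\pi_*\zeta^{d+j}=f^{\rho+(1^j)}(-\lambda)^j\quad\text{for }0\le j\le a,
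\]
and all other powers of $\zeta$ push forward to zero.

Frobenius's formula (\cite{FultonHarris} \S4.1) reads
\[
f^{\nu}=\frac{|\nu|!}{k_1!\cdots k_a!}\prod_{i<i'}\left(k_i-k_{i'}\right),
\qquad k_i=\nu_i+a-i.
\]
For $\nu=\rho$ we have $k_i=n-i$. Adding the column $\left(1^j\right)$ raises
each of $k_1,\dots,k_j$ by one. This multiplies the product of differences by
$\binom{a}{j}$, and the denominator by $n(n-1)\cdots(n-j+1)$. Hence, for
$0\le j\le m-1$,
\[
\int_Z\zeta^{d+j}\lambda^{m-1-j}
=(-1)^jf^{\rho}\,\frac{(d+j)!}{d!\,j!}\,
\frac{a(a-1)\cdots(a-j+1)}{n(n-1)\cdots(n-j+1)}.
\]
Both sides vanish if $j>a$. Multiply by $\binom{p}{d+j}s^{m-1-j}$ and add.
Since $p=d+m-1$, we obtain the lemma with $C=f^{\rho}\binom{p}{d}$.
\end{proof}

\begin{proposition}\label{proposition:Criterion}
Let $\gamma=t_0u+t_1\lambda+t_2\eta\in H^2(X)$, with $t_0\ne 0$. Then
$r(\gamma)^p=0$ just when $J\left(1-t_1/t_0\right)=0$.
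\end{proposition}
\begin{proof}
The corresponding class on $\Xm$ restricts on $Z$ to $-t_0(\zeta+s\lambda)$,
where $s=1-t_1/t_0$. Apply theorem~\ref{theorem:Ring} and
lemma~\ref{lemma:Volume}.
\end{proof}

We need only the first two polynomials:
\begin{equation}\label{equation:J}
J(s)=
\begin{cases}
s-\dfrac{a}{n}, & m=2,\\[3mm]
\left(s-\dfrac{a}{n}\right)^2-\dfrac{ab}{n^2(n-1)}, & m=3.
\end{cases}
\end{equation}

\subsection{Applications to the conjecture}

\begin{proof}[Proof of theorem~\ref{theorem:Counterexample}]
Take $m=2$ and
\[
\gamma=2n\,u+2b\,\lambda+\eta.
\]
This is the class of an ample line bundle by lemma~\ref{lemma:Ample}, because
$2n>2b+1$. Here $1-t_1/t_0=a/n$, so $r(\gamma)^p=0$ by
proposition~\ref{proposition:Criterion} and equation~\eqref{equation:J}. With
$a=b=1$, we obtain a fourfold $X$ which proves the theorem for $p=q=2$.

For any $p,q\ge 2$, foliate $X\times\PP^{p-2}\times\PP^{q-2}$ by the products
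of the leaves of this fourfold with $\PP^{p-2}$. Let $h_1$ and $h_2$ be the
hyperplane classes of the two projective spaces. The class $\gamma+h_1+h_2$ is
ample. Along the new foliation, $r(\gamma)^2=0$, $r(h_1)^{p-1}=0$ and
$r(h_2)=0$. So every term in the expansion of $r(\gamma+h_1+h_2)^p$ vanishes.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theorem:Canonical}]
Take $m=3$ and $b>3$. By lemmas~\ref{lemma:Canonical} and~\ref{lemma:Ample},
$K_{\F}$ is ample. Its class has $1-t_1/t_0=(a+3)/n$. By
equation~\eqref{equation:J}, this number is a root of $J$ just when
\[
ab=9(a+b-1).
\]
Take $a=17$ and $b=18$, so that both sides equal $306$, and apply
proposition~\ref{proposition:Criterion}.
\end{proof}

\begin{example}[The fourfold]
The case $(a,b,m)=(1,1,2)$ can be checked without theorem~\ref{theorem:Ring} or
lemma~\ref{lemma:Volume}. Here $M$ is a compact quotient of the 2-ball. The
flat bundle $V$ on $X$ has two full flags, $\ell\subset x\subset V$ and
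$\ell\subset y\subset V$. They give the Chern roots
$(-\lambda,u+\lambda,-u)$ and $(-\lambda,\lambda-\eta,\eta)$. Since $c_2(V)=0$,
\[
\lambda^2+\lambda u+u^2=0,\qquad \lambda^2-\lambda\eta+\eta^2=0.
\]
So $(2u+\lambda)^2=-3\lambda^2=3\eta(\eta-\lambda)$, and the ample class
$\gamma=4u+2\lambda+\eta$ satisfies
\[
\gamma^2=\eta\,(13\eta-8\lambda+8u).
\]
But $3\eta=c_1(N)$, so $r(\eta)=0$ by lemma~\ref{lemma:Bott}. Therefore
$r(\gamma)^2=0$.

This fourfold is the blowup of a flat $\PP^2$-bundle over $M$ along the section
$x=y$, which is transverse to the horizontal foliation. Comparing with
example~\ref{example:Suspension}, we see that a cohomologically K\"ahler
foliation can lose that property when we blow up a compact transversal.
\end{example}

Table~\ref{table:Examples} collects some of the counterexamples. The bundle
$K_{\F}$ is nef in the second row, and ample in the last two.

\begin{table}[ht]
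\begin{tabular}{cccccc}
\toprule
Group & $(a,b,m)$ & $p$ & $q$ & $c_1\left(K_{\F}\right)$ & $\gamma$ \\
\midrule
$\SU(2,1)$ & $(1,1,2)$ & $2$ & $2$ & $2u-\lambda+\eta$ & $4u+2\lambda+\eta$ \\
$\SU(2,2)$ & $(1,2,2)$ & $3$ & $4$ & $3u+\eta$ & $6u+4\lambda+\eta$ \\
$\SU(2,3)$ & $(1,3,2)$ & $4$ & $6$ & $4u+\lambda+\eta$ & $8u+6\lambda+\eta$ \\
$\SU(18,18)$ & $(17,18,3)$ & $308$ & $99$ & $35u+15\lambda+\eta$
  & $c_1\left(K_{\F}\right)$ \\
\bottomrule
\end{tabular}
\medskip
\caption{Regular foliations, with ample classes $\gamma$ for which
$r(\gamma)^p=0$.}\label{table:Examples}
\end{table}

\section{Generic K\"ahler classes}

A foliation is \emph{weakly cohomologically K\"ahler} \cite{DPPT} if
$r(\gamma)^p\ne 0$ for some K\"ahler class $\gamma$. Since $r(\gamma)^p$ is
polynomial in $\gamma$, the same then holds on a dense open subset of the
K\"ahler cone. All of our counterexamples have this weaker property.

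\begin{proposition}
In the setting of theorem~\ref{theorem:Ring}, if $c_1(M)^{\dim M}\ne 0$, then
the associated foliation is weakly cohomologically K\"ahler.
\end{proposition}
\begin{proof}
By equation~\eqref{equation:Nonzero}, the polynomial
$\gamma\mapsto\int_Xc_q(N)\gamma^p$ on $H^{1,1}(X,\R)$ is not zero. So it is
nonzero at some K\"ahler class. Apply lemma~\ref{lemma:Bott}.
\end{proof}

In codimension two, there is a similar statement which needs no Cartan
geometry.

\begin{proposition}
A regular foliation of codimension two on a compact K\"ahler manifold is weakly
cohomologically K\"ahler if $c_1(N)^2\ne 0$ or $c_2(N)\ne 0$.
\end{proposition}
\begin{proof}
By \cite{DPPT} we can assume that $p\ge 2$. Let $\mu$ be either of the two
classes. By lemma~\ref{lemma:Bott}, $\mu^2=0$. Suppose that $r(\gamma)^p=0$ for
every K\"ahler class $\gamma$. By the same lemma, $\int_X\mu\gamma^p=0$.
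Differentiating in $\gamma$, we find that $\mu\gamma^{p-1}$ is orthogonal to
$H^{1,1}(X)$, so it vanishes. Since $\dim X=p+2$, this says that the real
$(2,2)$-class $\mu$ is primitive. As $\int_X\mu^2\gamma^{p-2}=0$, the
Hodge--Riemann relations give $\mu=0$.
\end{proof}

\begin{remark}
We do not know whether every regular foliation is weakly cohomologically
K\"ahler. The splitting criterion of \cite{DPPT} requires only the weak
property, for foliations with $c_1(\F)=0$, so our examples leave it untouched.
They do show that no general proof of the weak property can work with an
arbitrary K\"ahler class, or with the canonical class of the foliation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans.
Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem{Borel53}
A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des
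espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. (2) \textbf{57}
(1953), 115--207.

\bibitem{Borel63}
A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology
\textbf{2} (1963), 111--122.

\bibitem{Bott}
R.~Bott, \emph{On a topological obstruction to integrability}, Global Analysis,
Proc. Sympos. Pure Math., vol.~16, Amer. Math. Soc., 1970, pp.~127--131.

\bibitem{Deligne}
P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales}, Publ. Math. Inst. Hautes \'Etudes
Sci. \textbf{35} (1968), 107--126.

\bibitem{DeroinGuillot}
B.~Deroin and A.~Guillot, \emph{Foliated affine and projective structures},
arXiv:2104.04878.

\bibitem{DPPT}
S.~Druel, J.~V. Pereira, B.~Pym, and F.~Touzet, \emph{Numerically flat
foliations and holomorphic Poisson geometry}, arXiv:2411.08806.

\bibitem{FultonHarris}
W.~Fulton and J.~Harris, \emph{Representation theory}, Graduate Texts in
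Mathematics, vol.~129, Springer, 1991.

\bibitem{FultonPragacz}
W.~Fulton and P.~Pragacz, \emph{Schubert varieties and degeneracy loci},
Lecture Notes in Mathematics, vol.~1689, Springer, 1998.

\bibitem{GriffithsSchmid}
P.~Griffiths and W.~Schmid, \emph{Locally homogeneous complex manifolds}, Acta
Math. \textbf{123} (1969), 253--302.

\bibitem{Hirzebruch}
F.~Hirzebruch, \emph{Automorphe Formen und der Satz von Riemann--Roch},
Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958,
pp.~129--144.

\bibitem{Kirwan}
F.~C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic
geometry}, Mathematical Notes, vol.~31, Princeton University Press, 1984.

\bibitem{KoziarzMaubon}
V.~Koziarz and J.~Maubon, \emph{Maximal representations of uniform complex
hyperbolic lattices}, Ann. of Math. (2) \textbf{185} (2017), 493--540.

\bibitem{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

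\bibitem{McKay}
B.~McKay, \emph{Characteristic forms of complex Cartan geometries}, arXiv
preprint, April 2007.

\bibitem{McKayIII}
B.~McKay, \emph{Characteristic forms of complex Cartan geometries III:
$G$-structures}, arXiv:2206.04495.

\end{thebibliography}
\end{document}
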